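\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Testing the entanglement of every pure state with two local measurements per party}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two fixed bases per party decide whether an unknown pure state is entangled, for any number of parties and any local dimensions, finite or infinite. The state is a product across a bipartition exactly when the outcomes on the two sides are independent. The test needs no tomography of any party and works at any nonzero detector efficiency. For any number of optical modes with an exponentially decaying photon-number distribution, three homodyne settings do the same. Neither number can be lowered in general. We also prove that ten is the least number of modes for which quadratures violate the Cavalcanti-Foster-Reid-Drummond inequality.
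\end{abstract}
\maketitle

\section{Introduction}

Separated quantum systems can be correlated in ways that local hidden variables cannot explain. Bell's theorem turns this fact into an experimental test \cite{Bell,CHSH}, and Gisin showed that every entangled pure state of two parties violates a Bell inequality \cite{Gisin}. The measurements in Gisin's theorem depend on the state. With trusted devices, one would like a few measurements, fixed in advance, that reveal the entanglement of every pure state.

Xie \emph{et al.} \cite{Xie} proposed equalities between correlation functions for this purpose. They found violations for two-term superpositions of a prescribed form and for the two-mode squeezed state, and observed that loss and white noise only rescale their equalities. They also showed that a violation of the Cavalcanti-Foster-Reid-Drummond (CFRD) inequality \cite{CFRD} requires a violation of the equalities. They did not give settings that detect all entangled pure states.

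For arbitrary mixed states, deciding entanglement from fixed single-copy measurements is now known to require full tomography \cite{Lu,Carmeli16}. For pure states one can do better, as studied for two qubits in Ref.~\cite{Sancho}. The closest general result is that of Yu \cite{Yu}, who tests the purity of the reduced states. He shows that a test built from expectation values of individual subsystems must include pure-state tomography of all parties but one. Such tomography takes at least four bases in every finite dimension $d\ge3$ \cite{CarmeliBases,Huang}. Two bases per party suffice if they are adapted to the Schmidt decomposition \cite{Spengler}. A recent basis-independent protocol uses random settings and succeeds with high probability \cite{Yi}. For continuous variables (CV), second moments settle the two-mode Gaussian case \cite{Duan}. The route through tomography is closed there, since no finite set of quadratures determines all pure states \cite{CarmeliFrac,Fang}.

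In this paper we show that correlations remove the need for tomography. Two explicit bases per party detect every entangled pure state in every dimension and locate all its product cuts. Three homodyne settings do so for all CV pure states with an exponential photon-number tail. The tools come from phase retrieval: an intensity is fixed by sampling at twice the rate needed for the amplitude \cite{Sayre}, and the remaining ambiguity is governed by complex zeros and factorization \cite{Walther,Bruck}. We also close the gap between the known absence of a CFRD violation for two modes \cite{Salles08} and the known violation by quadratures for ten \cite{CFRD}.

Section II treats two parties, including optimality and sensitivity. Section III treats homodyne detection and noise. Section IV extends the results to many parties. Section V concerns the CFRD inequality, and Sec.~VI concludes.

\section{Correlation function equalities for all pure states}

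We first fix the notation. For local observables $A_i$ and $B_j$ put $E_{ij}=\langle A_iB_j\rangle$. Product states obey the equalities of Ref.~\cite{Xie},
\begin{equation}
E_{ij}E_{kl}=E_{il}E_{kj}. \label{xie}
\end{equation}
With only $\sigma_x,\sigma_y$ on each side, they miss some entangled states. For example, the maximally entangled state $(|00\rangle+|01\rangle+|10\rangle-|11\rangle)/2$ has $E_{xx}=E_{xy}=E_{yx}=0$.

We identify a local space of dimension $d$ with $L^2(\mu)$. Here $\mu$ is the uniform probability measure on $\{0,1/d,\dots,(d-1)/d\}$ for finite $d$, and on $[0,1)$ for $d=\infty$. For real $x$ let $|e_x\rangle$ be the function $\tau\mapsto e^{-2\pi ix\tau}$. In finite dimension,
\begin{equation}
|e_x\rangle=\frac1{\sqrt d}\sum_{k=0}^{d-1}e^{-2\pi ikx/d}|k\rangle .
\end{equation}
Setting $s\in\{0,1\}$ is the measurement in the orthonormal basis $\{|e_{a+s/2}\rangle\}_a$, with $a\in\mathbb Z_d$, or $a\in\mathbb Z$ if $d=\infty$. Such pairs of Fourier bases are familiar from qudit Bell tests \cite{CGLMP}. For a qubit they are the eigenbases of $\sigma_x$ and $\sigma_y$. They do not determine a local pure state, because the amplitudes $c_k$ and $\bar c_{d-1-k}$ give the same statistics.

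When $A_i$ and $B_j$ run over the projectors of these bases, Eq.~(\ref{xie}) is equivalent to
\begin{equation}
P(a,b|s,s')=P(a|s)P(b|s'), \label{indep}
\end{equation}
a form also noted in Ref.~\cite{Xie}. Our main result is that this condition is complete.

\begin{theorem}\label{main}
For any local dimensions $d_1,d_2\in\{2,3,\dots,\infty\}$, a pure state is a product if and only if Eq.~(\ref{indep}) holds for all outcomes of the four pairs of settings.
\end{theorem}

The proof rests on a lemma, which we state in the generality needed later. We use Hadamard's theorem \cite{Boas} in the following form. If two nonzero entire functions of one variable have order at most $\varrho$ and the same zeros, with multiplicities, then their ratio is $e^q$ for a polynomial $q$ of degree at most $\varrho$.

\begin{lemma}\label{fact}
Let $F(z,w)$ be entire on $\mathbb C^k\times\mathbb C^l$, with $F(0,0)=1$ and $|F|\le Ce^{C(|z|+|w|)^\varrho}$, where $\varrho\in\{1,2\}$. Suppose that $|F(x,y)|=|F(x,0)||F(0,y)|$ for all real $x,y$. Then
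\begin{equation}
F(z,w)=F(z,0)\,F(0,w)\,e^{iz^TKw}
\end{equation}
for a real matrix $K$, and $K=0$ if $\varrho=1$.
\end{lemma}

\emph{Proof.} Put $f(z)=F(z,0)$ and $g(w)=F(0,w)$. Near the origin define $L=\log[F/(fg)]$ with $L(0,0)=0$. It vanishes when $z=0$ or $w=0$.

First let $k=l=1$. Write $F^*(z,w)=\overline{F(\bar z,\bar w)}$, and likewise for $f$ and $g$. The identity $FF^*=ff^*gg^*$ holds on $\mathbb R^2$, hence on $\mathbb C^2$. Let $w$ range over a disc about $0$ on which $gg^*\neq0$. All zeros of $F(\cdot,w)$ then lie in the discrete zero set of $ff^*$, which does not depend on $w$. Apply the argument principle on a small circle around each point of that set. It shows that the multiplicity there is continuous in $w$, hence constant. So $F(\cdot,w)$ has the same zeros as $f$, and Hadamard's theorem gives $\partial_z^3L=0$.

By symmetry $\partial_w^3L=0$. Thus $L$ is a polynomial, and $F=fge^L$ everywhere. Applying Hadamard's theorem to $F(z,\lambda z)$ and $f(z)g(\lambda z)$ for every $\lambda$ shows that $L$ has total degree at most $\varrho$. Hence $L=czw$, with $c=0$ if $\varrho=1$.

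For general $k,l$, apply this result to $(z,w)\mapsto F(zx,wy)$ with real vectors $x,y$. Every Taylor component of $L$ of bidegree other than $(1,1)$ vanishes at all real points, and therefore identically. For $\varrho=1$ the component of bidegree $(1,1)$ vanishes too. Finally, $|e^L|=1$ at real points, so the coefficients of $L$ are imaginary. \done

\emph{Proof of Theorem \ref{main}.} Product states clearly satisfy Eq.~(\ref{indep}). For the converse define
\begin{equation}
F(z,w)=\int e^{2\pi i(z\tau_1+w\tau_2)}\psi(\tau_1,\tau_2)\,d\mu_1d\mu_2 .
\end{equation}
This function is entire, with $|F|\le e^{2\pi(|z|+|w|)}$. For real arguments let $Q=|F|^2$, $Q_A(x)=\langle e_x|\rho_A|e_x\rangle$ and $Q_B(y)=\langle e_y|\rho_B|e_y\rangle$. Equation (\ref{indep}) says that $Q=Q_AQ_B$ on $(\frac12\mathbb Z)^2$, where we use periodicity in finite dimension.

Each of $Q$ and $Q_AQ_B$ has the form $\int e^{2\pi i(x\sigma_1+y\sigma_2)}d\nu(\sigma)$ with a finite complex measure $\nu$. This measure is concentrated on the open square $(-1,1)^2$, since each $\sigma_j$ is a difference of two points of $[0,1)$. The values on $(\frac12\mathbb Z)^2$ are the Fourier coefficients of $\nu$ for the period $2$, so they determine $\nu$. Hence $Q=Q_AQ_B$ on all of $\mathbb R^2$.

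Move the origin to a real point where $F\ne0$ and normalize. Lemma \ref{fact} with $\varrho=1$ shows that $F$ is a function of $z$ times a function of $w$. The values of $F$ at integer points are the amplitudes of $\psi$ in a product basis, so $\psi$ is a product. \done

One basis per party is never enough, since a phase gate diagonal in the product basis can create entanglement without changing the statistics. A stronger bound holds for arbitrary measurements. Let $V_j$ be the real span of all measurement operators (effects) used by party $j$. Our two bases span the Hermitian Toeplitz matrices, so $\dim V_j=2d_j-1$.

\begin{proposition}\label{lower}
Let the dimensions be finite and $\dim V_1\le2d_1-2$. Suppose that $V_2$ fails to distinguish two distinct pure states, as it does whenever $\dim V_2\le2d_2-2$. Then some entangled pure state has the same joint statistics as a pure product state.
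\end{proposition}

\emph{Proof.} We use a standard dimension count \cite{Azoff}. The matrices $|f\rangle\langle e|$ form a projective variety of dimension $2d_1-2$. It therefore meets the intersection of any $2d_1-2$ hyperplanes. So there are unit vectors with $\langle e|M|f\rangle=0$ for all $M\in V_1$. They are orthogonal because $I\in V_1$.

Let $u,v$ be the two states that $V_2$ does not distinguish. Then
\begin{equation}
\frac{|e\rangle|u\rangle+|f\rangle|v\rangle}{\sqrt2}\quad\text{and}\quad\frac{|e\rangle+|f\rangle}{\sqrt2}\,|u\rangle \label{pair}
\end{equation}
agree on $V_1\otimes V_2$, and the first is entangled. If $\dim V_2\le2d_2-2$, construct $e',f'$ for party 2 in the same way and take $u,v=(e'\pm f')/\sqrt2$. \done

Thus one party can use fewer effects than in Theorem \ref{main} only if the other performs pure-state tomography. In particular, by Refs.~\cite{CarmeliBases,Huang}, no test in finite dimensions $d_1,d_2\ge3$ uses fewer than four local bases in total.

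We next bound the size of the violation. Let $\delta$ be the largest absolute difference between the two sides of Eq.~(\ref{indep}). Let $\epsilon$ be the norm distance from $\psi$ to the set of product vectors.

\begin{proposition}\label{stable}
For $d_1=d_2=d<\infty$ there is $c_d>0$ such that $\delta\ge c_d\,\epsilon^{2d-2}$ for all pure states. For these settings the exponent is optimal.
\end{proposition}

\emph{Proof.} All implied constants depend only on $d$. Put $m=d-1$. The sampling step above is a finite linear inversion, so $Q-Q_AQ_B=O(\delta)$ everywhere. Let $\phi_y=(I\otimes\langle e_y|)\psi$, so that $\|\phi_y\|^2=Q_B(y)\le1$. Call $y$ good if $Q_B(y)\ge1/(2d)$.

For good $y$ let $c_k$ be the amplitudes of $\phi_y/\|\phi_y\|$, and put $p(\zeta)=\sum_kc_k\zeta^k$ and $\tilde p(\zeta)=\sum_k\bar c_k\zeta^{m-k}$. At $\zeta=e^{2\pi ix/d}$ we have $p\tilde p=d\,\zeta^mQ(x,y)/Q_B(y)$. Hence $p\tilde p$ is within $O(\delta)$ of the fixed polynomial $G=d\,\zeta^mQ_A(x)$. The coefficients of $G$ have modulus at most $1$, and the middle one equals $1$.

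Count $2m$ roots on the Riemann sphere, and rotate the sphere so that the leading coefficient of $G$ is bounded below. By Ostrowski's theorem \cite{Ostrowski}, the roots of $p\tilde p$ and $G$ can be matched within $O(\delta^{1/2m})$. The roots of $p$ are $m$ of these, and they fix $p$ up to a factor. So $\phi_y$ lies within $O(\delta^{1/2m})$ of one of at most $R=\binom{2m}{m}$ fixed complex lines.

Take $N=2d^2R$ equally spaced values of $y$ in a period. The mean of $Q_B$ over them is $1/d$, so at least $dR$ are good. Hence $d$ of them share one line $\mathbb Cu$. The part of $\phi_y$ orthogonal to $u$ is a polynomial of degree at most $d-1$ in $e^{2\pi iy/d}$. It is $O(\delta^{1/2m})$ at $d$ distinct $N$th roots of unity. By interpolation its coefficients obey the same bound, which gives $\epsilon=O(\delta^{1/2m})$.

For optimality we use Butterworth's polynomial. Let $\omega_1,\dots,\omega_m$ be the roots of $\omega^{2m}=-1$ in the upper half-plane. Put $S=\sin\frac{\pi x}d\sin\frac{\pi y}d$ and $T=\cos\frac{\pi x}d\cos\frac{\pi y}d$, and take
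\[
F\propto e^{i\pi m(x+y)/d}\prod_{k=1}^m(S-\kappa\omega_kT).
\]
This defines a two-qudit state with $Q\propto S^{2m}+\kappa^{2m}T^{2m}$, so $\delta=O(\kappa^{2m})$ as $\kappa\to0$. In the local bases $\sin^{m-r}\cos^r$ its coefficient matrix is diagonal, with entries $1,-\kappa\sum_k\omega_k,\dots$. Since $\sum_k\omega_k\ne0$, the distance $\epsilon$ is of order $\kappa$. \done

As in Ref.~\cite{Xie}, the test presupposes purity, since separable mixed states can violate Eq.~(\ref{indep}). They obey $\delta\le1-\tr\rho^2$, a consequence of Ref.~\cite{Zhang}. A known lower bound on the purity therefore turns a large enough violation into a proof of entanglement.

\section{Application to CV and noisy detection}

Theorem \ref{main} already covers infinite dimension, but homodyne detection is more convenient in optics. Let Alice and Bob each hold finitely many modes, with quadratures $\hat x_j,\hat p_j$ and total photon number $\hat N$. We assume that
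\begin{equation}
\langle\psi|e^{\gamma\hat N}|\psi\rangle<\infty\quad\text{for some }\gamma>0 . \label{tail}
\end{equation}
The value of $\gamma$ need not be known. The condition holds for all pure Gaussian states, for their photon-added and photon-subtracted versions, and for finite superpositions of these. It thus covers cat states, NOON states and all CV examples of Ref.~\cite{Xie}.

\begin{theorem}\label{cv}
A pure state satisfying Eq.~(\ref{tail}) is a product if and only if (i) Alice's positions are independent of Bob's, and (ii) $\Cov(\hat x_j,\hat p_k)=0$ for every mode $j$ of Alice and $k$ of Bob.
\end{theorem}

\emph{Proof.} Necessity is clear. For sufficiency, expand the wave function in Hermite functions $h_k$. For $r=e^{-\gamma}$ and complex $z$, Mehler's formula gives
\[
\sum_kr^k|h_k(z)|^2=\frac{\exp\frac{2r|z|^2-(1+r^2)\mathrm{Re}\,z^2}{1-r^2}}{\sqrt{\pi(1-r^2)}} .
\]
By the Cauchy-Schwarz inequality and Eq.~(\ref{tail}), the wave function extends to an entire function obeying the growth bound of Lemma \ref{fact} with $\varrho=2$. Condition (i) says that $|\psi(x,y)|^2$ factorizes. Applying the lemma at a real point where $\psi\neq0$, and absorbing linear phases, we get
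\begin{equation}
\psi(x,y)=e^{ix^TKy}f(x)g(y). \label{cz}
\end{equation}

The phase factor adds $(Ky)_j$ to Alice's momenta and $(K^Tx)_k$ to Bob's. Hence
\begin{equation}
\begin{split}
\Cov(\hat x_j,\hat p_k)&=(\Sigma_AK)_{jk},\\
\Cov(\hat p_j,\hat x_k)&=(K\Sigma_B)_{jk},
\end{split}\label{cov}
\end{equation}
where $\Sigma_A$ and $\Sigma_B$ are the covariance matrices of the positions. They are positive definite, since the positions have a density. So (ii) forces $K=0$. \done

Condition (\ref{tail}) cannot be weakened to finiteness of all moments of $\hat N$, even if each of two modes is measured in three quadratures. Up to scale factors and a Gaussian unitary, any three distinct quadratures are $\hat x$, $\hat p$ and $\hat x+\hat p$, a reduction of the kind used in Ref.~\cite{CarmeliFrac}. The unitaries $U=e^{i\sqrt{2\pi}\hat x}$ and $V=e^{i\sqrt{2\pi}\hat p}$ commute, and $UV=-e^{i\sqrt{2\pi}(\hat x+\hat p)}$. In the Zak representation \cite{Zak}, which diagonalizes $U$ and $V$, let $e$ and $f$ be smooth narrow bumps at $(U,V)=(1,1)$ and $(i,i)$. They are Schwartz functions, and they have disjoint supports in each of the three quadratures. With $u,v=(e\pm f)/\sqrt2$, the two states in Eq.~(\ref{pair}) then have identical statistics.

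We now turn to noise. Throughout, the question is whether the underlying pure state $\psi$ is entangled.

\emph{Loss and local noise.} Suppose that each party in Theorem \ref{main} independently records the true outcome with probability $\eta_j>0$. Otherwise it records a symbol drawn from a fixed distribution $q_j$. This covers outcome-independent detector loss and local depolarizing noise. The local map $\Lambda_j=\eta_jI+(1-\eta_j)q_j\mathbf 1^T$ has the inverse $\eta_j^{-1}[I-(1-\eta_j)q_j\mathbf 1^T]$. The difference between the two sides of Eq.~(\ref{indep}) is transformed by $\Lambda_1\otimes\Lambda_2$. So Theorem \ref{main} holds for the raw data, without knowledge of $\eta_j$.

A lossy homodyne detector returns $\sqrt{\eta_j}$ times the ideal outcome plus independent Gaussian noise. This rescales the arguments of the characteristic function and multiplies it by a nowhere vanishing product of local factors. Independence is therefore neither created nor destroyed. Cross covariances are multiplied by $\sqrt{\eta_j\eta_k}$. So Theorem \ref{cv} also holds at all efficiencies $\eta_j>0$.

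\emph{White noise.} In finite dimension let $\rho=p|\psi\rangle\langle\psi|+(1-p)I/(d_1d_2)$ with $p>0$. If $p$ is known, the noise can be subtracted. If not, one extra joint setting, the computational basis, determines it. Put $m_j=d_j-1$. The four Fourier settings give
\begin{multline}
\langle m_1m_2|\rho|00\rangle=\frac14\sum_{a,b,s,s'}P(a,b|s,s')\\
\times e^{-2\pi i[m_1(a+s/2)/d_1+m_2(b+s'/2)/d_2]}, \label{corner}
\end{multline}
and the extra setting gives the diagonal of $\rho$. We thus know the $2\times2$ block of $\rho$ on $|00\rangle$ and $|m_1m_2\rangle$. The contribution of $\psi$ to this block has rank at most one, so its smaller eigenvalue is $(1-p)/(d_1d_2)$.

The four Fourier settings alone would not do. For qutrits and $|u\rangle=(|0\rangle+|2\rangle)/\sqrt2$, the entangled state $\sqrt q\,|uu\rangle+i\sqrt{1-q}\,|11\rangle$ has the same Fourier statistics as $q|uu\rangle\langle uu|+(1-q)I/9$.

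\section{Generalization to multipartite states}

Let $n$ parties each use the two bases of Sec.~II, and let $a$ and $s$ be the lists of outcomes and settings.

\begin{theorem}\label{multi}
Let $\psi$ be a pure state with arbitrary local dimensions.

(a) It is a product across a cut $S|\bar S$ if and only if $P(a|s)=P(a_S|s_S)P(a_{\bar S}|s_{\bar S})$ for all $a$ and $s$.

(b) It is a full product if and only if $P(a|s)=\prod_jP(a_j|s_j)$ for all $a$ and for the $1+n(n+1)/2$ lists $s$ with at most two nonzero entries.
\end{theorem}

\emph{Proof.} Only sufficiency needs proof. For (a), repeat the proof of Theorem \ref{main} with $z\in\mathbb C^{|S|}$ and $w\in\mathbb C^{|\bar S|}$. The measures now live on $(-1,1)^n$ and are determined by the samples on $(\frac12\mathbb Z)^n$. Lemma \ref{fact} applies as stated.

For (b), let $\psi(a)$ be the amplitudes for $s=0$. Their support is a product set. Fix a point $o$ in it, and write $a^{j}$ for $a$ with $a_j$ replaced by $o_j$. Condition on the outcomes of all parties other than $j$ and $k$. The resulting pure state of $j$ and $k$ satisfies Eq.~(\ref{indep}), so it is a product by Theorem \ref{main}. On the support, $\psi(a)/\psi(a^j)$ therefore does not depend on $a_k$. This holds for every $k\ne j$, so the ratio is a function $r_j(a_j)$. Hence $\psi(a)=\psi(o)\prod_jr_j(a_j)$. \done

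By (a), one data set gives the finest partition across which $\psi$ factorizes. In particular, it decides genuine multipartite entanglement and gives the entanglement depth. Proposition \ref{lower} applies to every pair of parties. The treatment of loss carries over unchanged. So does that of white noise, using all $2^n$ settings and the prefactor $2^{-n}$ in Eq.~(\ref{corner}).

For homodyne detection, even the number of joint settings is independent of $n$. Write $\hat x_j(\theta)=\hat x_j\cos\theta+\hat p_j\sin\theta$. Fix three angles $\theta_1,\theta_2,\theta_3$ that are distinct modulo $\pi$. In the $i$th setting, every mode is measured at the angle $\theta_i$.

\begin{theorem}\label{three}
Let $\psi$ be an $n$-mode pure state satisfying Eq.~(\ref{tail}). It is a product across $S|\bar S$ if and only if the two sides are independent in the first setting and have zero cross covariances in the other two. This holds at all efficiencies $\eta_j>0$. For $n\ge3$, no two joint settings of local quadratures can decide whether $\psi$ is entangled, even if it is Gaussian.
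\end{theorem}

\emph{Proof.} By a phase rotation we may take $\theta_1=0$. Independence then gives Eq.~(\ref{cz}). For $j\in S$ and $k\in\bar S$, the covariance of $\hat x_j(\theta)$ and $\hat x_k(\theta)$ is a quadratic form in $(\cos\theta,\sin\theta)$. It vanishes in three directions, hence identically. By Eq.~(\ref{cov}) its mixed coefficient gives $\Sigma_AK+K\Sigma_B=0$. Multiplying by $K^T$ and taking the trace, we obtain $K=0$ by positive definiteness. Loss is handled as in Sec.~III.

Now consider any two joint settings. Each mode is measured either in one quadrature twice or in two distinct quadratures. For $n\ge3$ two modes, say 1 and 2, are of the same kind. After local Gaussian unitaries and rescaling, the first setting on them is $(\hat x_1,\hat x_2)$, and the second is $(\hat x_1,\hat x_2)$ or $(\hat p_1,\hat p_2)$. Compare the entangled state $e^{i\hat x_1\hat x_2}|\mathrm{vac}\rangle$ with the product state $e^{i(\hat x_1^2+\hat x_2^2)/2}|\mathrm{vac}\rangle$. Both have the position distribution of the vacuum. In both, $\hat p_1$ and $\hat p_2$ are independent centered Gaussians of variance $1$. The two settings cannot tell them apart. \done

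\section{Violation of the CFRD inequality by quadratures}

The CFRD inequality \cite{CFRD} reads
\begin{equation}
\Big|\Big\langle\prod_{j=1}^n(M_j^1+iM_j^2)\Big\rangle\Big|^2\le\Big\langle\prod_{j=1}^n\big[(M_j^1)^2+(M_j^2)^2\big]\Big\rangle . \label{cfrd}
\end{equation}
It is never violated for $n=2$ \cite{Salles08,Salles10}. It is violated for $n=3$ by pseudospins \cite{Xie}, for $n=5$ by nonlinear functions of quadratures \cite{He}, and for $n=10$ by the quadratures themselves \cite{CFRD}. For quadratures, the range $3\le n\le9$ has, to our knowledge, remained undecided. We show that the inequality detects nothing there, whereas Theorem \ref{three} applies for every $n\geq2$.

\begin{theorem}\label{ten}
Let $n\le9$, and let $M_j^1,M_j^2$ be any real linear combinations of $\hat x_j$ and $\hat p_j$. Then Eq.~(\ref{cfrd}) holds for every state, pure or mixed, for which its right side is finite.
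\end{theorem}

\emph{Proof. Step 1: reduction to chains.} If $M_j^1$ and $M_j^2$ commute, condition on their joint outcome. By the Cauchy-Schwarz inequality, the claim then follows from the claim for the other modes. Otherwise, after a Gaussian unitary, $M_j^1+iM_j^2$ is a multiple of $\hat a_j$ or $\hat a_j^\dagger$. So we must show $|\langle C\rangle|^2\le\langle D\rangle$ for
\[
C=\hat a_1\cdots\hat a_r\hat a_{r+1}^\dagger\cdots\hat a_n^\dagger,\qquad D=\prod_j\big(\hat a_j^\dagger\hat a_j+\tfrac12\big).
\]
For $r=n$ this follows from $C^\dagger C\le D$, and $r=0$ is the adjoint case. For $0<r<n$ we prove that
\begin{equation}
\langle D\rangle+\lambda^2\ge2\lambda|\langle C\rangle|\quad\text{for all }\lambda>0, \label{lin}
\end{equation}
and then take $\lambda=|\langle C\rangle|$. By convexity it suffices to treat pure states.

The operator $C$ links the Fock states, which we call sites, into finite chains. Each link has a weight $w>0$, the matrix element of $C$. Give every site a budget equal to its eigenvalue of $D$ plus $\lambda^2$. Suppose the budgets can be shared among adjacent links so that the two shares of every link have product at least $\lambda^2w^2$. Then Eq.~(\ref{lin}) follows by applying the arithmetic-geometric mean inequality to each link.

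\emph{Step 2: estimates near one link.} Orient a link. Across it the occupation of mode $j$ changes by $\sigma_j=\pm1$. Let $\ell_j\ge1$ be the larger of its two values, so that $w^2=\prod_j\ell_j$, and put $t_j=\sigma_j/\ell_j$. We measure $\lambda$ and all weights in units of $w$, and $D$ in units of $w^2$. The values of $D$ at the two ends, and the weights of the adjoining links, are then
\begin{align*}
\alpha&=\prod_j(1-t_j/2),&u^2&=\prod_j(1-t_j),\\
\beta&=\prod_j(1+t_j/2),&v^2&=\prod_j(1+t_j).
\end{align*}
A missing link has weight zero. Comparing factors gives $\alpha\ge u$, $\beta\ge v$ and $uv\le1$. Thus $D$ at a site is at least the product of the two adjacent weights, and the weights along a chain are log-concave.

Let $c=\alpha\beta=\prod_j(1-t_j^2/4)$. Since $n\le9$, we have the following bounds.

(F1) Always $c\ge(3/4)^9>1/16$.

(F2) If $uv>0$, then all $|t_j|\le1/2$, so $c\ge(15/16)^9>1/2$.

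(F3) If $u=0<v$, then either $c>1/4$, or both $\beta>1$ and $2\sqrt c+\beta-v>1$.

To prove (F3), let $m$ of the $t_j$ equal $1$. The others have $|t_j|\le1/2$. Therefore
\begin{gather*}
c\ge(3/4)^m(15/16)^{9-m},\qquad \beta\ge(3/2)^m(3/4)^{9-m},\\
v/\beta\le(8/9)^{m/2}.
\end{gather*}
For $m\le3$ this gives $c>0.28$. For $m\geq4$ it gives $\beta-v\ge17\beta/81$. If $m=4$, then $\beta>1.2$, $\beta-v>0.25$ and $2\sqrt c>0.9$. If $m\ge5$, then $\beta>2.4$, $\beta-v>1/2$ and $2\sqrt c>1/2$.

Put $A=\alpha-u^2$ and $B=\beta-v^2$. For $u\le\min(\lambda,1)$ we have $A\ge0$ and

(F4) $A+\lambda^2\ge\lambda$ if $\alpha\ge1/2$, while $A\ge\alpha/2$ if $\alpha<1/2$.

Indeed, let $\alpha\ge1/2$. If $u\le1/2$, then $A\ge1/4\ge\lambda-\lambda^2$. If $u>1/2$, then $A\ge u-u^2\ge\lambda-\lambda^2$. For $\alpha<1/2$ use $A\ge\alpha-\alpha^2$. The same statements hold for $B,\beta,v$. We also use, for $X,Y\geq0$,
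\begin{equation}
(X+\lambda^2)(Y+\lambda^2)\ge\lambda^2(\sqrt X+\sqrt Y)^2 . \label{cs}
\end{equation}

\emph{Step 3: sharing the budgets.} The core of a chain is the set of links with weight larger than $\lambda$. If there are none, it is one link of maximal weight. By log-concavity the core is an interval, and the weights do not decrease toward it.

A link of weight $w$ outside the core takes $\lambda^2$ from its outer site and $w^2$ from its inner site. A site not touching the core can pay for this, because its value of $D$ is at least the product of its two weights, hence at least the square of the outer one. A site at an end of the core gives all that remains to its core link.

A site between two core links of weights $w,w'$ divides its budget in the ratio $w:w'$. That budget is at least $ww'+\lambda^2\ge\lambda(w+w')$, so the shares are at least $\lambda w$ and $\lambda w'$. This settles the interior links of the core. Two cases remain, and we use the units of Step 2 for both.

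\emph{An end link of a core with at least two links.} Orient it so that $u\le\lambda<\min(1,v)$. We need
\[
(A+\lambda^2)(\beta+\lambda^2)\ge\lambda^2(1+v).
\]
As just shown, $\beta+\lambda^2\ge\lambda(1+v)$, so (F4) settles the case $\alpha\ge1/2$. Let $\alpha<1/2$. By Eq.~(\ref{cs}) it suffices that $2\sqrt{A\beta}+\beta-v\ge1$. If $u>0$, then $A\beta\ge c/2>1/4$ by (F4) and (F2), and $\beta\geq v$. If $u=0$, then $A\beta=c$ and (F3) applies.

\emph{A core with one link.} Here $u,v\le\min(\lambda,1)$, and we need
\[
(A+\lambda^2)(B+\lambda^2)\ge\lambda^2 .
\]
If $\beta\ge1$, the second factor is at least $1$ and we are done. The case $\alpha\ge1$ is symmetric. If $\alpha,\beta\ge1/2$, use (F4).

In the remaining case $\alpha,\beta<1$ and $c<1/2$. By (F2) we may assume $u=0$, so $A=\alpha$. By Eq.~(\ref{cs}) it is enough to have $AB\ge1/16$. If $v=0$, this is (F1). If $v>0$, then (F3) gives $c>1/4$, hence $\alpha>1/4$ and $A+\lambda^2\ge\lambda$. For $\beta\ge1/2$, (F4) gives $B+\lambda^2\ge\lambda$ and we are done. For $\beta<1/2$, it gives $AB\ge c/2>1/8$. \done

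At $n=10$ the bound (F1) fails. The state $(|1\rangle^{\otimes5}|0\rangle^{\otimes5}+|0\rangle^{\otimes5}|1\rangle^{\otimes5})/\sqrt2$ of Ref.~\cite{CFRD} then has $|\langle C\rangle|^2=1/4>(3/4)^5=\langle D\rangle$. The least number of modes is therefore exactly ten.

\section{Conclusion}

With suitable fixed settings, correlation function equalities are a necessary and sufficient test of pure-state entanglement. Two Fourier bases per party suffice in every dimension, although they do not determine even a local pure state. Three homodyne settings suffice for any number of modes with an exponential photon-number tail. Both tests tolerate any nonzero detector efficiency, and in finite dimension one more setting removes white noise of unknown strength. By contrast, the CFRD inequality with quadratures detects no state of fewer than ten modes.

The tests assume trusted devices and a pure source, so they do not replace Bell tests. By Proposition \ref{stable}, the violation can also be very small for weakly entangled states in high dimension. It remains open whether another pair of bases gives an exponent independent of $d$, and how many of the $2^n$ joint settings in Theorem \ref{multi}(a) are needed.

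\begin{thebibliography}{99}
\bibitem{Bell} J. S. Bell, Physics \textbf{1}, 195 (1964).
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. \textbf{23}, 880 (1969).
\bibitem{Gisin} N. Gisin, Phys. Lett. A \textbf{154}, 201 (1991).
\bibitem{Xie} Q. Xie, X.-X. Wu, X.-M. Ding, W.-L. Yang, R.-H. Yue, and H. Fan, \emph{Testing quantum entanglement with local measurement}, arXiv preprint (October 2011).
\bibitem{CFRD} E. G. Cavalcanti, C. J. Foster, M. D. Reid, and P. D. Drummond, Phys. Rev. Lett. \textbf{99}, 210405 (2007).
\bibitem{Lu} D. Lu \emph{et al.}, Phys. Rev. Lett. \textbf{116}, 230501 (2016).
\bibitem{Carmeli16} C. Carmeli, T. Heinosaari, A. Karlsson, J. Schultz, and A. Toigo, Phys. Rev. Lett. \textbf{116}, 230403 (2016).
\bibitem{Sancho} J. M. G. Sancho and S. F. Huelga, Phys. Rev. A \textbf{61}, 042303 (2000).
\bibitem{Yu} N. Yu, \emph{Entanglement verification, with or without tomography}, arXiv:1802.02648.
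\bibitem{CarmeliBases} C. Carmeli, T. Heinosaari, J. Schultz, and A. Toigo, Eur. Phys. J. D \textbf{69}, 179 (2015).
\bibitem{Huang} M. Huang and J. Kim, \emph{Phase retrieval in $\mathbb C^4$ requires exactly eleven measurements}, arXiv:2607.27719.
\bibitem{Spengler} C. Spengler, M. Huber, S. Brierley, T. Adaktylos, and B. C. Hiesmayr, Phys. Rev. A \textbf{86}, 022311 (2012).
\bibitem{Yi} C. Yi, \emph{Certifying unknown-basis pure-state entanglement dimensionality with few measurement settings}, arXiv:2601.11040.
\bibitem{Duan} L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{84}, 2722 (2000); R. Simon, \emph{ibid.} \textbf{84}, 2726 (2000).
\bibitem{CarmeliFrac} C. Carmeli, T. Heinosaari, J. Schultz, and A. Toigo, Appl. Comput. Harmon. Anal. \textbf{39}, 339 (2015).
\bibitem{Fang} X. Fang and S. Hou, \emph{The Pauli problem for finitely many quadratures}, arXiv:2612.01046.
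\bibitem{Sayre} D. Sayre, Acta Crystallogr. \textbf{5}, 843 (1952).
\bibitem{Walther} A. Walther, Opt. Acta \textbf{10}, 41 (1963).
\bibitem{Bruck} Yu. M. Bruck and L. G. Sodin, Opt. Commun. \textbf{30}, 304 (1979); M. H. Hayes, IEEE Trans. Acoust. Speech Signal Process. \textbf{30}, 140 (1982).
\bibitem{Salles08} A. Salles, D. Cavalcanti, and A. Ac\'in, Phys. Rev. Lett. \textbf{101}, 040404 (2008).
\bibitem{CGLMP} D. Collins, N. Gisin, N. Linden, S. Massar, and S. Popescu, Phys. Rev. Lett. \textbf{88}, 040404 (2002).
\bibitem{Boas} R. P. Boas, \emph{Entire Functions} (Academic Press, New York, 1954), Chap.~2.
\bibitem{Azoff} E. A. Azoff, Mem. Amer. Math. Soc. \textbf{64}, No.~357 (1986).
\bibitem{Ostrowski} A. M. Ostrowski, \emph{Solution of Equations in Euclidean and Banach Spaces} (Academic Press, New York, 1973), Appendix~A.
\bibitem{Zhang} C.-J. Zhang, Y.-S. Zhang, S. Zhang, and G.-C. Guo, Phys. Rev. A \textbf{77}, 060301(R) (2008).
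\bibitem{Zak} J. Zak, Phys. Rev. Lett. \textbf{19}, 1385 (1967).
\bibitem{Salles10} A. Salles, D. Cavalcanti, A. Ac\'in, D. P\'erez-Garc\'ia, and M. M. Wolf, \emph{Bell inequalities from multilinear contractions}, arXiv:1002.1893.
\bibitem{He} Q. Y. He, E. G. Cavalcanti, M. D. Reid, and P. D. Drummond, Phys. Rev. Lett. \textbf{103}, 180402 (2009).
\end{thebibliography}

\end{document}
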